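\documentclass[aps,prl,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm d}
\newcommand{\hd}{\hat\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Unitary Quantum Gravity Amplitudes -- the eikonal in place of strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit amplitudes for the gravitational scattering of two massless scalars in every spacetime dimension $D\ge5$. We prove that they are maximally analytic, crossing symmetric and causal, and that they obey the non-linear unitarity condition $|S_j|\le1$ at all spins and energies. They reduce to graviton exchange at low energy and to the eikonal of general relativity at large impact parameter, and they become scale-free at fixed angle and trans-Planckian energy. The graviton is their only pole on the physical sheet and its boundary.
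\end{abstract}

\maketitle

\textit{Introduction.}---General relativity (GR) makes two firm predictions for the scattering of light particles. At low energy the amplitude is given by the exchange of one graviton. At trans-Planckian energy and large impact parameter, repeated exchanges add up to the eikonal phase, which encodes the Shapiro delay \cite{tHooft,ACV,Review}. Neither expression is a consistent amplitude by itself. The first outgrows the unitarity bound, and the second lacks crossing symmetry and fails at large angles. String theory completes them with towers of resonances \cite{VS}.

Draper, Knorr, Ripken and Saueressig \cite{DKRS} asked whether one can do without these towers. They proposed form factors for which gravity-mediated scalar scattering stays bounded and becomes scale-free. Their model leaves two gaps. Its partial waves are real, so they violate the optical theorem, as those authors point out. Moreover, the growth is tamed by poles at imaginary squared energy, where causality in its standard form demands analyticity. Amplitudes have since been studied in approximations to asymptotically safe gravity \cite{Knorr,CPR}, with boundedness as the test of unitarity.

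Other approaches meet different parts of the requirements. There are gravitational completions without strings at tree level \cite{HR}, and rigorous constructions of unitary amplitudes without gravity \cite{AK}. The smeared dual models of \cite{dRTWZ} have no graviton pole, and their unitarity at finite spin and energy is checked numerically. The numerical bootstrap includes the graviton and finds indications of the eikonal, but imposes $|S_j|\le1$ on finitely many spins and energies \cite{GPV,AGH,DS}. H\"aring and Zhiboedov identified the eikonal as the universal origin of the graviton pole in dispersion relations \cite{HZ2}. They also wrote down a formally crossing-symmetric eikonal model, and left open how to continue it to the physical region, where its integrals diverge.

In this Letter we show that \emph{analyticity, crossing, causality, unitarity, the two predictions of GR and a scale-free fixed-angle limit can all hold at once}. To our knowledge this is the first amplitude containing the gravitational eikonal for which these principles are proved. The result concerns the two-to-two amplitude only. We do not construct the inelastic channels, and we do not match graviton loops beyond the eikonal. We work in $D\ge5$, because in $D=4$ the graviton pole has no partial waves.

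\textit{Amplitudes and partial waves.}---As in \cite{DKRS} we take two massless scalars $\phi,\chi$, here with an $O(2)$ symmetry. All processes follow from one function $\cA(t|s,u)=\cA(t|u,s)$, with $s+t+u=0$. The amplitude for $\phi\chi\to\phi\chi$ is $\cA_t=\cA(t|s,u)$, the one for $\phi\phi\to\chi\chi$ is $\cA_s=\cA(s|t,u)$, and $\phi\phi\to\phi\phi$ is their sum with $\cA_u$. Subscripts have the same meaning on other functions, and no subscript means $t$. At tree level GR gives $\cA_t=8\pi G_N\,su/t$. We abbreviate
\be
n=D-4,\quad d=D-2,\quad m=2n+2,\quad \kappa=\frac{n+2}{m}=\frac12+\frac1m\le\frac34,\quad p=n+\frac32 .
\ee
In the physical region $t=-s\xi^2$, where $\xi=\sin(\theta/2)$. Let $\av{\cdot}$ be the average over the sphere $S^d$, and $P_j(\cos\theta)$ the Gegenbauer polynomial of index $(d-1)/2$ with $P_j(1)=1$. The eigenvalues of the S-matrix restricted to two-scalar states are
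\be
S_j^\sigma=1+i\,a_j[\cA_t+\sigma\cA_s],\qquad a_j[\Phi]=c_d\,s^{n/2}\av{P_j\Phi},\qquad c_d=\frac{|S^d|}{2(4\pi)^d}.
\ee
Here $\sigma=1$ for the singlet, which has even $j$, and $\sigma=0$ otherwise. We set $N=2j+n+1$, so that the impact parameter is $b_j=N/\sqrt s$.

The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to constants. These constants, like $c,C>0$, depend only on $D$ and on the number of derivatives taken. With $\hd=\sin\theta\,\partial_\theta$ and $0<\gamma<d$,
\be\label{decay}
|\av{P_j\Phi}|\lesssim N^{\gamma-d}\,\|\Phi\|_\gamma,\qquad
\|\Phi\|_\gamma\equiv\max_{l\le2d}\,\sup_\theta\,\sin^\gamma\!\theta\,|\hd^{\,l}\Phi| .
\ee
To see this, split $\Phi$ smoothly into pieces with $\sin\theta\asymp2^{-k}$. Use $|P_j|\le1$, either directly or after moving $d$ Laplacians from $P_j$ onto the piece. Each piece then contributes at most $C2^{k(\gamma-d)}\min[1,(2^k/N)^{2d}]\,\|\Phi\|_\gamma$, and the sum over $k$ gives \eqref{decay}. We write $\|\Phi\|=\|\Phi\|_{1/2}$, for which the decay is $N^{-p}$.

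\textit{Specifying the amplitude.}---We measure all quantities in units of a mass $M$. The coupling and the eikonal phase of GR are
\be
g=\pi^{-n/2}\,\Gamma(n/2)\,G_NM^{D-2},\qquad 2\delta(s,b)=g\,s/b^n .
\ee
Taking $g$ small only means that $M$ lies below the Planck mass by a fixed factor. The physical sheet $\mathcal D$ is the set where none of $s,t,u$ lies in $[0,\infty)$. On $\mathcal D$ the roots
\be
x=\sqrt{-s},\qquad y=\sqrt{-u},\qquad z=\sqrt{-t}
\ee
are holomorphic with positive real part. In the physical region $(x,y,z)=\sqrt s\,(-i,\cos\frac\theta2,\sin\frac\theta2)$. Hence $w=xy$ equals $-is\cos\frac\theta2$ there. It is an exactly $s\leftrightarrow u$ symmetric version of the variable $-is$ of Regge theory. The amplitude is
\be\label{model}
\cA(t|s,u)=\Theta\,E+\varepsilon B+\lambda H .
\ee

The main term is the analytic continuation in $z$ of
\be\label{E}
E(w,z)=2w\int\dd^d\bm b\;e^{i\bm q\cdot\bm b}\big(e^{-\Omega}-1\big)\Big|_{|\bm q|=z},\qquad
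\Omega(w,b)=\frac{g\,w}{(b^m+w)^{n/m}} .
\ee
This profile follows the semiclassical picture of \cite{ACV,GP}. For $w=-is$ and large $b$, $e^{-\Omega}\simeq e^{2i\delta}\exp[-(n/m)gs^2/b^{3D-10}]$, where the absorption scales like that due to gravitational radiation. At $b=0$, $\re\Omega\propto s^\kappa$ scales like the entropy of a black hole. Only these scalings are matched, and not their coefficients.

The continuation of $E$ may grow exponentially in the crossed channel. This is cured by
\be\label{Theta}
\Theta=1-\big(1-e^{-Z}\big)^K,\qquad
Z=\Lambda\,\frac{z^{2+2\kappa}(x+y)^\kappa}{(z+\bar y/4)^{2+\kappa}},\qquad \bar y=\frac{xy}{x+y},\qquad K=13md .
\ee
Since $1/\bar y=1/x+1/y$, every base in $Z$ has positive real part on $\mathcal D$, and we take principal powers. The background $B$ supplies a small absorptive part in every partial wave, a role played by positive spectral functions in \cite{AK}:
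\be\label{B}
\begin{gathered}
B=F\,\big[1.1\,h(t)+h(s)+h(u)\big],\qquad F=f(s)+f(t)+f(u),\\
f(t)=\frac{t}{(1+\sqrt{-t})^{1/n}},\qquad h(t)=\frac{(-t)^{-1/4}}{[1+(-t)^a]^{d/a}},\qquad a=\frac1{200d}.
\end{gathered}
\ee
The last term sets the fixed-angle limit,
\be
H=\frac{(x+y+z)^4}{(g^{-1/(2\kappa)}+x+y+z)^{n+4}} .
\ee

\textit{Constraints on the amplitude.}---Our result is the following. \emph{For every integer $D\ge5$ there are positive constants $\Lambda,C_1,g_0,\lambda_0$ such that, for $0<g\le g_0$, $\varepsilon=C_1g$ and $-\lambda_0\le\lambda\le\lambda_0$, the amplitude \eqref{model} has these properties.}
\begin{enumerate}
\item[1)] \emph{Analyticity and crossing:} It is holomorphic on $\mathcal D$, real analytic, and symmetric in $s\leftrightarrow u$. Its boundary values are analytic for $s>0$ and $0<\theta<\pi$ in every channel.
\item[2)] \emph{Unitarity:} $|S_j^\sigma(s)|\le1$ for all $s>0$, all $j$ and both $\sigma$.
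\item[3)] \emph{Causality:} At fixed $t<0$, the functions $\cA_t,\cA_s,\cA_u$ are $O(|s|^{1+\kappa})$ as $|s|\to\infty$, uniformly in each half-plane. This is below the bound $s^2$ \cite{CEMZ,HZ1}.
\item[4)] \emph{Graviton exchange:} At fixed angle and $s\to0$, $\cA_t$ and $\cA_s$ equal the tree amplitudes of GR up to $O(s^{5/4})$. At any fixed $s>0$ and $t\to0^-$, $\cA_t=8\pi G_Nsu/t+O(|t|^{-1/2})$.
\item[5)] \emph{Eikonal:} If $s\to\infty$ with $b_j/s^{2/(3D-10)}\to\infty$, then $S_j^\sigma-e^{2i\delta(s,b_j)}\to0$, however large the phase. At fixed $t=-q^2<0$ and $s\to+\infty$,
\be\label{regge}
\cA_t=\frac{-2is\,[1+o(1)]}{\sqrt{n+1}}\Big(\frac{2\pi b_*}{q}\Big)^{d/2}\exp\Big[i\,\frac{n+1}{n}\,qb_*-\frac{i\pi n}{4}\Big],\qquad b_*=\Big(\frac{ngs}{q}\Big)^{\frac1{n+1}} .
\ee
\item[6)] \emph{Scale-free limit:} At fixed $0<\theta<\pi$ and $s\to\infty$,
\be\label{free}
s^{n/2}\cA_{t,s}\to\lambda\,H_\infty(\theta),\qquad H_\infty=\big(\cos\tfrac\theta2+\sin\tfrac\theta2-i\big)^{-n}.
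\ee
If $s\to\infty$ with $b_j/s^{2/(3D-10)}\to0$, then $S_j^\sigma-i\lambda(1+\sigma)c_d\av{P_jH_\infty}\to0$.
\end{enumerate}
The radius $s^{2/(3D-10)}$ is where gravitational radiation becomes important \cite{ACV,HZ1}. Thus 5) covers the whole range in which radiation is negligible. Inside this radius the scattering is black, up to the scale-free term. Equation \eqref{regge} is the eikonal saddle of GR \cite{GP,HZ2}. For $D>5$ it attains the bound $s^{2-(D-4)/(2D-6)}$, which was derived in \cite{HZ1} assuming the eikonal and was expected there to be saturated. We now prove 1) -- 6), always taking $g\le1$.

\textit{Continuation of the eikonal.}---For $z>0$ and $|\arg w|<\pi$ the angular integration gives
\be
E=2w(2\pi)^{d/2}\int_0^\infty\dd b\;b^{d-1}(zb)^{-n/2}J_{n/2}(zb)\big(e^{-\Omega}-1\big),
\ee
which is Abel summed at infinity. Put $R=|w|^{1/m}$ and $b_0=\max(2R,1/|z|)$. For $|b|>R$ the function $\Omega=gwb^{-n}(1+w/b^m)^{-n/m}$ is holomorphic in $b$. We integrate along $[0,b_0]$ and then along the circle $|b|=b_0$ to the point where $zb>0$. There we split $J_{n/2}$ into its two Hankel functions and follow the rays $zb=|z|b_0\pm i\tau$, $\tau\ge0$, on which they decay like $e^{-\tau}$. By Cauchy's theorem this reproduces $E$ for $z>0$, and the contour can be held fixed under small changes of $w$ and $z$. It therefore continues $E$ holomorphically to $|\arg w|<\pi$ and any $\arg z$. The other terms in \eqref{model} are manifestly holomorphic, so 1) follows.

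Now let $|\arg w|\le3\pi/4$ and $|\arg z|\le\pi$. On the contour $|\Omega|\lesssim g|w|(|b|+R)^{-n}\lesssim|w|^\kappa$. Subtract from $e^{-\Omega}-1$ the term $-gwb^{-n}$, and for $n=1$ also $g^2w^2/(2b^2)$. These terms contribute
\be
E_1=-8\pi G_N\frac{w^2}{z^2}=8\pi G_N\frac{su}{t},\qquad E_2=\delta_{n,1}\,\frac{2\pi^2g^2w^3}{z}.
\ee
The remainder is at most $Cg|w||b|^{-n}(R/|b|)^{3/2}e^{C|w|^\kappa}$. This holds term by term for $|b|\le R$, and by Taylor expansion for $|b|\ge R$. On the compact part of the contour the Bessel kernel is $\lesssim e^{2|z|R}$, and the remaining integral is $\int|b|^{-1/2}|\dd b|\lesssim b_0^{1/2}$. The rays contribute no more. Hence
\be\label{global}
|E-E_1-E_2|\lesssim g|w|^2R^{3/2}|z|^{-1/2}\,\mathcal E,\qquad |E|\lesssim g|w/z|^2\,\mathcal E,\qquad \mathcal E=e^{C_0(|z|R+|w|^\kappa)},
\ee
with $C_0=C_0(D)$. For $|\arg w|,|\arg z|\le\pi/2$, Cauchy's estimate extends \eqref{global} to all derivatives $w\partial_w$ and $z\partial_z$, after a single increase of $C_0$. In the physical regions $\hd$ is a combination of these two derivatives with smooth coefficients, so the bounds also hold for $\hd$-derivatives.

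\textit{Partial waves of the eikonal.}---Let $s\ge1$, and let $\zeta(\xi)$ be a smooth cutoff equal to $1$ for $\xi\le1/8$ and to $0$ for $\xi\ge1/4$. Define
\be
L=s^\kappa,\qquad Y=N+L,\qquad \Omega_j=\Omega(-is,b_j).
\ee
The central estimate, uniform in $s\ge1$ and $j$, is
\be\label{main}
\big|a_j[\zeta E]-i(1-e^{-\Omega_j})\big|\lesssim\frac{|\Omega_j|}{Y^2}+g^2\re\Omega_j\,e^{-c\re\Omega_j}+\frac{g}{LN^p}.
\ee
The second term is smaller than the absorption by a factor $g^2$. This is why unitarity survives where the phase is large.

To prove \eqref{main}, regard $\xi$ as the length of a vector $\bm\xi\in\mathbb R^d$, so that the measure on $S^d$ is $2^d(1-\xi^2)^{n/2}\dd^d\bm\xi$. The Dirichlet--Mehler formula \cite{DLMF} reads
\be
P_j(\cos\theta)\propto\sin^{-n}\!\theta\int_0^\theta\dd\varphi\,\cos(N\varphi/2)\,(\cos\varphi-\cos\theta)^{(n-1)/2},
\ee
with a $j$-independent constant. Substitute $\xi_1=\sin(\varphi/2)$. The formula then says that $(1-\xi^2)^{n/2}P_j$ is the average of $e^{iN\arcsin\xi_1}/\sqrt{1-\xi_1^2}$ over the directions of $\bm\xi$, the constant being fixed by $\xi\to0$. With $\bm\ell=\sqrt s\,\bm b$ we obtain the exact representation
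\be\label{osc}
a_j[\zeta E]=\int\frac{\dd^d\bm\xi\,\dd^d\bm\ell}{(2\pi)^d}\;e^{iN\arcsin\xi_1-i\bm\xi\cdot\bm\ell}\,\psi(\bm\xi)\,V(\xi^2,\bm\ell),\qquad \psi=\zeta\sqrt{\frac{1-\xi^2}{1-\xi_1^2}} .
\ee
Here $V=i(1-e^{-\Omega})$ is evaluated at $w=-is\sqrt{1-\xi^2}$. The $\bm\ell$-integral is defined with a smooth cutoff that is removed at the end. This is legitimate because at fixed $s$ the cut-off transform is uniformly $O(\xi^{-2})$, which is integrable for $d\ge3$.

Let $X=|\bm\ell|+L$ and $\xi\le1/4$. Since $\arg\Omega=-\frac\pi2+\frac nm\arctan(|w|/b^m)$,
\be\label{sizes}
|\Omega|\asymp\frac{gL^{n+1}}{X^n},\qquad \re\Omega\asymp|\Omega|\Big(\frac LX\Big)^m,\qquad |\Omega|^3\asymp g^2X^2\re\Omega .
\ee
As $m$ is even, $\Omega$ is smooth at $\bm\ell=0$, and $|\partial_{\xi^2}^k\partial_\ell^\beta\Omega|\lesssim|\Omega|X^{-|\beta|}$. Therefore $|V|\le|\Omega|$, and for $k+|\beta|\ge1$
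\be\label{symbol}
|\partial_{\xi^2}^k\partial_\ell^\beta V|\lesssim|\Omega|(1+|\Omega|)^{k+|\beta|-1}X^{-|\beta|}e^{-\re\Omega},\qquad 1+|\Omega|\lesssim X^{2/3}(1+\re\Omega)^{1/3}.
\ee
In particular, for all $k$ and $\beta$,
\be\label{crude}
|\partial_{\xi^2}^k\partial_\ell^\beta V|\lesssim gL\,X^{(2k-|\beta|)/3}.
\ee

Write $\bm\ell=(N,0,\dots,0)+\bm v$. Split \eqref{osc} with a smooth function $\vartheta(\bm v/Y)$ that equals $1$ for $|\bm v|\le Y/4$ and $0$ for $|\bm v|\ge Y/2$. On the support of $1-\vartheta$ we have $X\lesssim|\bm v|$. The $\bm\xi$-gradient of the phase is at least $|\bm v|/2$ there, and its higher derivatives are $O(|\bm v|)$. By \eqref{crude}, each integration by parts in $\bm\xi$ gains $|\bm v|^{-1/3}$. This part is thus $O(gLY^{-p-2})$, which is covered by the last term of \eqref{main}.

On the support of $\vartheta$ we have $X\asymp Y$, $|\Omega|\asymp|\Omega_j|$ and $\re\Omega\asymp\re\Omega_j$. Set $W=\vartheta V$, $W_0=W|_{\xi=0}$ and $\mathcal P=e^{iN(\arcsin\xi_1-\xi_1)}$. This part of \eqref{osc} is $\mathcal J[\mathcal P\psi W]$, where
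\be
\mathcal J[U]=(2\pi)^{-d}\int\dd^d\bm\xi\int\dd^d\bm v\,e^{-i\bm\xi\cdot\bm v}\,U .
\ee
Let $\tau=Y^{-1/3}$. We say that a smooth $U$, compactly supported in $\bm v$, has \emph{size} $A$ if
\be\label{class}
|\partial_\xi^\alpha\partial_v^\beta U|\lesssim A\,\tau^{|\beta|-|\alpha|}(1+\xi/\tau)^{2|\alpha|}\qquad(|\alpha|\le2d,\ |\beta|\le6d).
\ee
Then $|\mathcal J[U]|\lesssim A$. Indeed, rescale $\bm\xi$ and $\bm v$ to make $\tau=1$. Integrate by parts with $(1+\xi^2)^{-3d}(1-\Delta_v)^{3d}$ and then with $(1+v^2)^{-d}(1-\Delta_\xi)^d$. The integrand becomes $\lesssim A(1+\xi)^{-2d}(1+|\bm v|)^{-2d}$.

Fourier inversion gives $\mathcal J[W_0]=i(1-e^{-\Omega_j})$. The rest is
\be
\mathcal P\psi W-W_0=(\mathcal P-1)\psi W+(\psi-1)W_0+\psi\,(W-W_0).
\ee
By Taylor's formula, $(\mathcal P-1)\psi$ is $N\xi_1^3$ times a function obeying \eqref{class} with $A=1$, because $N\tau^3\le1$. Likewise $\psi-1$ is a sum of monomials $\xi_i\xi_k$ times such functions, and $W-W_0$ is $\xi^2$ times an average of $\partial_{\xi^2}W$. Under $\mathcal J$ each factor $\xi_i$ becomes $-i\partial_{v_i}$. The three terms thereby reduce to $N\partial_{v_1}^3W$, $\partial_{v_i}\partial_{v_k}W_0$ and $\Delta_v\partial_{\xi^2}W$. By \eqref{symbol}, all three have size
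\be
A=Y^{-2}\big(|\Omega_j|+|\Omega_j|^3e^{-c\re\Omega_j}\big).
\ee
Here each further $\partial_v$ costs $\tau$ and each further $\partial_{\xi^2}$ costs $\tau^{-2}$, with powers of $\re\Omega$ absorbed by the exponential. A derivative $\partial_\xi^\alpha$ is a sum of terms of order $\xi^{2k-|\alpha|}\partial_{\xi^2}^k$ with $|\alpha|/2\le k\le|\alpha|$, so it respects \eqref{class}. The last relation in \eqref{sizes} now yields \eqref{main}.

\textit{Finite crossed amplitudes from the damping factor.}---We next control everything outside the forward cone. In the physical region $Z/L$ depends on $\theta$ only, and $|\hd^{\,l}Z|\lesssim|Z|$.

Consider $Z_t$, for which $|Z_t|\asymp\Lambda L\xi^{2+2\kappa}$. Write $\arg(x+y)=-\varphi$, with $\pi/4\le\varphi\le\pi/2$. Then $\arg\bar y=\varphi-\pi/2$, so $\arg(z+\bar y/4)=-\omega$ with $0\le\omega<\pi/4$ for $\theta>0$. Hence
\be
-\kappa\pi/2\le\arg Z_t=-\kappa\varphi+(2+\kappa)\omega<\pi/2 .
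\ee
Thus $\re Z_t\ge0$ everywhere, and by compactness $\re Z_t\ge c\Lambda L$ for $\xi\ge1/8$.

In $Z_s$ the arguments $x,y$ are positive and $z=-i\sqrt s$. Now $\arg Z_s=-\kappa\pi/2-(2+\kappa)\omega'$, with $0\le\omega'\le\arctan[1/(8\sqrt2)]<0.09$. Since $\kappa\le3/4$, we have $|\arg Z_s|<1.43$, and $\re Z_s\ge c\Lambda L$ at all angles.

For $\re Z\ge0$ one has $|\hd^{\,l}\Theta|\lesssim(1+|Z|)^le^{-\re Z}$, while $\mathcal E\le e^{2C_0L}$. We fix $\Lambda$ such that $c\Lambda\ge2C_0+2$. Then \eqref{global} gives
\be\label{damp}
\|(1-\zeta)\Theta E\|+\|(\Theta E)_s\|\lesssim g\,e^{-L}\qquad(s\ge1).
\ee

It remains to show that $\Theta$ does not disturb the forward cone. For $\xi\le1/4$ we have $E=2s^{-n/2}\sqrt{1-\xi^2}\int\dd^d\bm\ell\,e^{-i\bm\xi\cdot\bm\ell}V$. When $\xi\partial_\xi$ acts on the exponential it can be traded for $-(d+\bm\ell\cdot\partial_\ell)$ acting on $V$. Integrating by parts $3l$ times and using \eqref{crude}, we find
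\be\label{rapid}
|\hd^{\,k}E|\lesssim gL^{3d+1}(\xi^3L)^{-l}\qquad(k\le2d,\ \text{any }l>3d).
\ee
Let $\xi_0=L^{-1/(3+1/m)}$. For $\xi\ge\xi_0$, $\xi^3L$ exceeds a positive power of $L$, so $E$ and its derivatives are smaller than $g$ times any power of $1/L$. The derivatives of $\Theta$ grow only polynomially in $L$. For $\xi\le\xi_0$ we have $L\le\xi^{-4}$, and $|Z|\lesssim\xi^{1/m}$ because $2+2\kappa=3+2/m$. With $l=3d+1$, the derivatives of $\zeta(1-\Theta)E$ are then $\lesssim g\xi^{K/m-9d-3}\le g\xi^{4n+4}\le gL^{-n-1}$. Since $s\le L^2$, combining this with \eqref{damp} and \eqref{decay} gives
\be\label{rest}
\big|a_j[(\Theta-\zeta)E]\big|+\big|a_j[(\Theta E)_s]\big|\lesssim\frac{g}{LN^p}\qquad(s\ge1).
\ee

\textit{Positivity of the background.}---Let $\tan\varphi=\sqrt s$ and $\rho=\im F=\im f(s)=s\cos^{1/n}\!\varphi\,\sin(\varphi/n)$. We claim that $\beta_j=a_j[B_t+\sigma B_s]$ satisfies
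\be\label{bg}
\im\beta_j\asymp|\beta_j|\asymp e_j\equiv\frac{s^{n/2-1/4}\rho}{(N+\sqrt s)^p}\asymp
\begin{cases}s^{n/2+5/4}N^{-p},&s\le1,\\ s^{-1/(2n)}(1+b_j)^{-p},&s\ge1.\end{cases}
\ee

For the upper bound, note that $|\hd^{\,l}F|\lesssim\rho$. For $s\ge1$ this holds term by term. For $s\le1$ it holds after replacing $f(t)$ by $f(t)-t=O(|t|^{3/2})$, which leaves $F$ unchanged. Hence $\|B_{t,s}\|\lesssim\rho s^{-1/4}$, and \eqref{decay} covers $N\ge\sqrt s$. For $N\le\sqrt s$ we use $\av{|B_{t,s}|}\lesssim\rho s^{-d/2}$.

For the lower bound let $h_j=\av{P_jh(t)}$. The function $(1+v^a)^{-d/a}$ is completely monotone and equals $1$ at $v=0$, so it is the Laplace transform of a probability measure. Consequently $h(t)=\int_0^\infty e^{\tau t}\mu(\tau)\dd\tau$, where $\mu$ is the convolution of this measure with $\tau^{-3/4}/\Gamma(1/4)$. In particular $\mu\ge0$, and $\mu\gtrsim\tau^{-3/4}$ for $\tau\ge C$. Powers of $\cos\theta$ have non-negative partial waves, so $\av{P_je^{\tau t}}\ge0$. From $1-P_j\le N^2\xi^2$ we get $\av{P_je^{\tau t}}\gtrsim(\tau s)^{-d/2}$ for $\tau s\ge CN^2$. Integrating over $\tau\ge C(1+N^2/s)$ gives
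\be
h_j\gtrsim s^{-1/4}(N+\sqrt s)^{-p}.
\ee
For odd $j$, $\im\av{P_j(B_t+\sigma B_s)}=\rho h_j/10$. For even $j$ the same quantity is
\be
(2.1+2\sigma)\rho h_j+(1+1.1\sigma)\im\big[h(s)\av{P_jF}\big].
\ee
The ratio of the two coefficients exceeds $1.95$. It is therefore enough to show
\be\label{goal}
\im\big[h(s)\av{P_jF}\big]\ge-1.9\,\rho h_j\qquad(j\text{ even}).
\ee
Let $r=s^a/(1+s^a)$. From $|1+s^ae^{-i\pi a}|\ge(1+s^a)\cos(\pi a/2)$ and our choice of $a$,
\be\label{hs}
|h(s)|\le1.01\,h(-s),\qquad \pi/4\le\arg h(s)\le\pi/4+1.01\,\pi dr .
\ee
We also need the dispersion relation $f(t)=\pi^{-1}\int_0^\infty\dd s'\rho(s')[(s'-t)^{-1}-1/s']$, which shows that $f$ is convex for $t<0$.

Take $j=0$. Convexity, together with the monotonicity of $f(t)/t$, gives $f(t)+f(u)=-s(1+k\sqrt s)^{-1/n}$ for some $k\in[2^{-1/2},1]$. Put $Q=\cos\varphi+k\sin\varphi$, so that $Q\ge2^{-1/2}$ and $|Q-1|\le\sin\varphi$. Then $|1-Q^{-1/n}|\le\sqrt2\,n^{-1}\sin\varphi\le\sqrt2\sin(\varphi/n)$, and
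\be
\frac{|F|^2}{\rho^2}=\frac{(1-Q^{-1/n})^2}{\sin^2(\varphi/n)}+\frac{Q^{-1/n}}{\cos^2[\varphi/(2n)]}\le2+2\sqrt2<2.2^2 .
\ee
By Jensen's inequality $h_0\ge h(-s)\av{\xi^{-1/2}}\ge2^{1/4}h(-s)$. Since $1.01\cdot2.2/2^{1/4}<1.9$, eq.~\eqref{goal} follows.

Take $j\ge2$, and expand $f(t)=\rho\sum f^{(l)}\eta^l$ and $h(t)=h(-s)\sum h^{(l)}\eta^l$ in $\eta=1-\xi^2$. Each $\eta^l$ has non-negative partial waves, and only $l\ge2$ contributes. The explicit form of $\rho$ gives $\frac12\le\dd\ln\rho/\dd\ln s\le\frac32$, so $\rho(vs)\le(v^{1/2}+v^{3/2})\rho(s)$. The dispersion relation then yields, with Pochhammer symbols,
\be
0\le f^{(l)}\le\frac1\pi\int_0^\infty\frac{v^{1/2}\,\dd v}{(1+v)^l}=\frac{(1/2)_{l-2}}{2\,(l-1)!}\qquad(l\ge2).
\ee
Thus $\av{P_jF}=2\av{P_jf(t)}\ge0$, and we may assume $\im h(s)<0$. By \eqref{hs} this forces $dr\ge2/3$. Now
\be
\frac{h(t)}{h(-s)}=(1-\eta)^{-1/4}\Big[1-ar\sum_{l\ge1}\frac{(1-a)_{l-1}}{l!}\,\eta^l\Big]^{-d/a}.
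\ee
All terms in the expansion are positive. Keeping the bracket to first order gives $h^{(2)}\ge\frac5{32}+\frac23(\frac34-\frac a2)\ge\frac58$ and $h^{(l)}\ge\frac23(1-a)_{l-1}/l!$. For $l\ge3$ we have $(2-a)_{l-2}\ge(2l-3)(1/2)_{l-2}\ge l\,(1/2)_{l-2}$. Hence $h^{(l)}\ge\frac54f^{(l)}$ for all $l\ge2$. It follows that $|h(s)|\av{P_jF}\le1.01\cdot\frac85\,\rho h_j$, which proves \eqref{goal} and with it \eqref{bg}.

\textit{Unitarity at all energies.}---The function $H$ is fully symmetric, and \eqref{decay} gives
\be\label{Hj}
|a_j[H]|\lesssim\min\big[1,(gL)^{(n+4)/(2\kappa)}\big]\,N^{-p}.
\ee

First let $s\ge1$. Define $I_j=\min(1,\re\Omega_j)$, $\bar b=Y/\sqrt s$ and $\varpi=\bar b^{\,n}/s$. By \eqref{sizes},
\be
|\Omega_j|\asymp g/\varpi,\qquad |\Omega_j|/Y^2\asymp g\,\bar b^{-n-2},\qquad \re\Omega_j\asymp g\,\bar b^{-n-2}/\varpi^2 .
\ee
Equations \eqref{main}, \eqref{rest} and \eqref{Hj} combine to
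\be\label{split}
S_j^\sigma=e^{-\Omega_j}+i\varepsilon\beta_j+r_j,\qquad
|r_j|\lesssim g\,\bar b^{-n-2}+g^2I_j+\frac g{LN^p}+\frac{|\lambda|\min(1,gL)}{N^p}.
\ee
The first two terms of $S_j^\sigma$ lie inside the unit disc with a margin. To see this, expand
\be\label{square}
|e^{-\Omega_j}+i\varepsilon\beta_j|^2\le e^{-2\re\Omega_j}-2\varepsilon\im\beta_j+2\varepsilon|\beta_j|\,|1-e^{-\Omega_j}|+\varepsilon^2|\beta_j|^2 .
\ee
By \eqref{bg} there is a constant $\nu_0$ such that the second term dominates the last two when $|\Omega_j|\le\nu_0$ and $\varepsilon$ is small. If $|\Omega_j|>\nu_0$, then $\varpi\lesssim g$, and we claim $e_j\lesssim I_j$. For $N\le L$ this holds because $\re\Omega_j\asymp|\Omega_j|$ and $e_j\lesssim1$. For $N\ge L$ we have $\bar b\asymp b_j\ge1$ and $\bar b^{\,n}\lesssim s$, so $e_j\lesssim\bar b^{-n-2}\lesssim\min(1,g\re\Omega_j)$. The last two terms of \eqref{square} are then $O(\varepsilon I_j)$. In both cases, for small $\varepsilon$,
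\be\label{margin}
|e^{-\Omega_j}+i\varepsilon\beta_j|\le1-c\,(I_j+\varepsilon e_j).
\ee

We now fit $r_j$ into this margin. Fix a small $\nu$ and let $g\le\nu^2$. If $\varpi\le\nu$, then $g\bar b^{-n-2}\lesssim\nu^2I_j$. If $\varpi>\nu$, then $\bar b^{-1/2}\le(\nu s)^{-1/(2n)}$, so $g\bar b^{-n-2}\lesssim g e_j/\sqrt\nu$. The third term in $r_j$ is $\lesssim ge_j$, since $L\ge s^{1/(2n)}$. For the fourth, $\min(1,gL)\asymp I_j$ when $N\le L$. When $N\ge L$ we have $e_j\asymp s^{p/2-1/(2n)}N^{-p}\ge LN^{-p}$, because $p/2-1/(2n)\ge3/4$. Altogether, for $|\lambda|\le1$,
\be
|r_j|\lesssim(\nu^2+|\lambda|)\,I_j+g\,e_j/\sqrt\nu .
\ee
Choose $\nu$ and $\lambda_0$ small, then $C_1=\varepsilon/g$ large, and finally $g_0$ small. Then $|r_j|$ is below the margin in \eqref{margin}, and $|S_j^\sigma|\le1$.

Now let $s\le1$. Equation \eqref{global} and $|\hd^{\,l}(1-\Theta)|\lesssim|Z|^K$ give
\be\label{low}
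\|\Theta E-E_1-E_2\|+\|(\Theta E-E_1)_s\|\lesssim g\,s^{7/4}.
\ee
With \eqref{decay} and \eqref{Hj} this means $S_j^\sigma=S_j'+i\varepsilon\beta_j+O(ge_j)$, where
\be
S_j'=1+ia_j[E_1+\sigma(E_1)_s]+ia_j[E_2].
\ee
The tree-level partial waves are real. They are $O(gs^{1+n/2}N^{-n})$, by \eqref{decay} with $\gamma=2$. For $n\ge2$ we have $E_2=0$ and $2n\ge p$, so $|S_j'|^2\le1+Cge_j$. For $n=1$ we have $g=G_N$ and $P_j=\sin[(j+1)\theta]/[(j+1)\sin\theta]$. The term $(E_1)_s$ contributes only to $j\le2$, and elementary integration gives
\be
a_j[E_1]=\frac{gs^{3/2}}{N}\quad(j\ge1),\qquad a_j[E_2]=\frac{i\,g^2s^3}{2N^2}\big[1+O(N^{-1})\big].
\ee
The terms of order $N^{-2}$ cancel in $|S_j'|^2$, so again $|S_j'|^2\le1+Cge_j$. Since $|S_j'-1|\lesssim g$, expanding as in \eqref{square} yields
\be
|S_j^\sigma|^2\le1-c\,\varepsilon e_j+C\big[g+\varepsilon(g+\varepsilon)\big]e_j .
\ee
This is at most $1$ for large $C_1$ and small $g_0$, which completes the proof of 2).

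Property 4) follows from \eqref{low} and \eqref{global}. Indeed $B=O(s^{5/4})$ and $H=O(s^2)$ at low energy, while $B=O(|t|^{-1/4})$ and $1-\Theta=O(|t|^K)$ in the forward limit.

\textit{Causality and the high-energy limits.}---Fix $z=q>0$ and let $w=-i\Sigma$ with $\Sigma\to+\infty$. The constant in \eqref{E} does not contribute at $q\ne0$. Define $b_*$ as in \eqref{regge} with $s$ replaced by $\Sigma$, so that $b_*\propto R^2$. Split the integral smoothly into the regions $b\le2R$, $R\le b\le b_*/2$, $b_*/3\le b\le3b_*$ and $b\ge2b_*$. The first is exponentially small by \eqref{sizes}. In the others,
\be
|\nabla\Omega|=q\,(b_*/b)^{n+1}\,|1+w/b^m|^{-1-n/m}.
\ee
This exceeds $2q$ in the second region and is at most $q/4$ in the fourth. In both, the exponent $i\bm q\cdot\bm b-\Omega$ has non-positive real part and gradient $\gtrsim q+|\nabla\Omega|$, and its derivatives of order $k\ge2$ are $\lesssim|\nabla\Omega|b^{1-k}$. Each integration by parts gains a factor $1/(qb+qb_*)$, so these regions contribute less than any power of $1/\Sigma$.

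In the third region $\Omega+ig\Sigma/b^n=O(\Sigma^{-n/(n+1)})$, together with all derivatives in $\bm b/b_*$. The phase $\bm q\cdot\bm b+g\Sigma/b^n$ has a single stationary point, $\bm b=b_*\bm q/q$, where it equals $(n+1)qb_*/n$. Its Hessian has one eigenvalue $(n+1)q/b_*$ and $d-1$ eigenvalues $-q/b_*$. The stationary phase formula \cite{Hormander} therefore gives the right-hand side of \eqref{regge} for $E$, with $s$ replaced by $\Sigma$. By \eqref{global}, $E$ grows with order at most $\kappa<1$ in $w$. The Phragm\'en--Lindel\"of principle then extends the bound $E=O(|w|^{1+\kappa})$ from the imaginary axis to $\re w\ge0$.

At fixed $t<0$ and large complex $s$ we have $\re w\ge0$, $|w|\simeq|s|$ and $Z_t=O(1/s)$, so $\Theta\to1$. In the crossed terms $Z_{s,u}=\Lambda w^\kappa[1+o(1)]$, whereas the exponent in \eqref{global} is $o(|s|^\kappa)$. These terms are thus exponentially small. Finally, $B$ and $H$ are $o(|s|)$. This proves 3). It also proves \eqref{regge}, since $\Sigma=s+O(1)$ on the real axis. We make no claim of polynomial boundedness at $t>0$, which is not expected to hold in gravity \cite{GP}.

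At fixed angle, $\Theta E$ decays faster than any power of $s$ in both channels, by \eqref{damp} and \eqref{rapid}. Since $B=o(s^{1-d})$, only $H$ survives, and \eqref{free} follows. For the partial waves, \eqref{main}, \eqref{rest} and \eqref{bg} give, uniformly in $j$ as $s\to\infty$,
\be
S_j^\sigma=e^{-\Omega_j}+O\big(\re\Omega_j\,e^{-c\re\Omega_j}\big)+i\lambda(1+\sigma)c_d\av{P_jH_\infty}+o(1).
\ee
If $b_j\gg s^{2/(3n+2)}$, then $|\Omega_j+2i\delta|\lesssim gs^2/b_j^{3n+2}\to0$, and $\av{P_jH_\infty}\to0$ because $j\to\infty$. If $b_j\ll s^{2/(3n+2)}$, then $\re\Omega_j\to\infty$. As $3n+2=3D-10$, this completes the proof of 5) and 6).

\textit{Four dimensions.}---The restriction to $D\ge5$ cannot be removed, for the familiar reason behind the Coulomb phase \cite{Weinberg}. In $D=4$, property 4) implies
\be
\re(a_0-a_j)=\frac1{16\pi}\int_{-1}^1\dd\cos\theta\,(1-P_j)\re\cA_t=2G_Ns\,[1+o(1)]\ln j\qquad(j\to\infty),
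\ee
for any $\cA_t$ that is integrable away from $\theta=0$. Unitarity requires $|a_0-a_j|\le2$, and a term supported at $\theta=0$ drops out of this difference. This is the infrared problem that \cite{DKRS} set aside. Among the dimensions $D\ge4$, amplitudes with properties 1) -- 6) thus exist exactly when $D\ge5$.

\textit{Relation to Asymptotic Safety.}---An ultraviolet fixed point suggests that the dimensionless amplitude $s^{(D-4)/2}\cA$ has a finite limit at fixed angle. One may worry that eikonal scattering and black hole formation rule this out. Our amplitudes show that the constraints 1) -- 5) do not. A non-zero scale-free limit can coexist with an absorbing disc that grows with energy, and with a forward amplitude dictated by GR. The value $\lambda=0$ is allowed as well, so the same constraints do not require such a limit. In contrast to \cite{DKRS}, the forward amplitude does not level off: it follows \eqref{regge}.

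\textit{Conclusions.}---We have given explicit gravitational amplitudes that are analytic, crossing symmetric, causal and unitary at all spins and energies in every dimension above four. The growth of graviton exchange is tamed by its own eikonalisation and by a continuous absorptive part, without complex poles or string poles. The price is the background $B$, whose low-energy correction is non-analytic and of relative order $(s/M^2)^{1/4}$. This is larger than graviton loops, so our amplitudes do not reproduce the loop expansion of the effective theory. Matching that expansion, and realising the absorption through multi-particle amplitudes, remain open problems.

\end{document}
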